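# Clustering of large deviations in moving averages: a proof by changing one noise variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakrabarty and Samorodnitsky found the limiting cluster of large deviations of a light-tailed moving average with short memory. Their proof rests on a Fourier-analytic sharp large deviation theorem. We give a short, self-contained proof, under the same hypotheses, from the weak law of large numbers, Jensen's inequality and Bayes' rule. We also derive their Brownian limit for the cluster size from one Laplace transform identity. This shows in addition that the cluster is finite at every admissible level and that all moments converge.

## 1. The results

Let $(Z_k)_{k\in\mathbb Z}$ be i.i.d. with law $F$, mean $0$ and variance $\sigma^2>0$. Assume that $\varphi(s)=\log\mathbb E e^{sZ_0}$ is finite for all real $s$. Assume also that $|\mathbb Ee^{itZ_0}|<1$ for $t\ne0$; equivalently, $\operatorname{supp}F$ lies in no arithmetic progression. Consider
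$$X_n=\sum_{i\in\mathbb Z}a_iZ_{n-i},\qquad\text{where}\quad \bar A=\sum_i|a_i|<\infty,\quad A=\sum_ia_i>0,$$
and put $S_n=X_0+\dots+X_{n-1}$.

Call $\varepsilon$ *admissible* if $0<\varepsilon/A<\sup\operatorname{supp}F$. For such $\varepsilon$, define $\tau,\theta>0$ and the tilted laws $G_s$ by
$$\varphi'(\tau)=\varepsilon/A,\qquad \theta=\tau/A,\qquad G_s(dz)=e^{sz-\varphi(s)}F(dz).$$
Put $\beta_k=\sum_{i\ge-k}a_i$, and take independent random variables
$$T\sim\text{exponential with rate }\theta,\qquad Z_k^-\sim G_{\theta\beta_k},\qquad Z_k^+\sim G_{\theta(A-\beta_k)}\qquad(k\in\mathbb Z).$$
These are the variables $T^*,Z_k^\pm$ of [CS24]. With $U_n^\pm=\sum_ia_iZ^\pm_{n-i}$, set
$$W_j=\begin{cases}\sum_{i=0}^{j-1}(U_i^--U_i^+),&j\ge0,\\[2pt] \sum_{i=j}^{-1}(U_i^+-U_i^-),&j<0,\end{cases}\qquad V_j=\mathbf 1(T\ge W_j),\qquad D^\pm=\sum_{j\ge1}V_{\pm j}.$$

**Theorem 1** ([CS24, Theorem 1]). *Let $\varepsilon$ be admissible and $M_{n,j}=\sum_{i=j}^{j+n-1}X_i-n\varepsilon$. Conditionally on $S_n\ge n\varepsilon$, as $n\to\infty$,*
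$$(M_{n,j})_{j\in\mathbb Z}\Rightarrow(T-W_j)_{j\in\mathbb Z},\qquad \big(\mathbf 1(M_{n,j}\ge0)\big)_{j\in\mathbb Z}\Rightarrow(V_j)_{j\in\mathbb Z}$$
*in the product topologies. In particular, for fixed $K_-,K_+\ge1$,*
$$\Big(\sum_{j=-K_-}^{-1}\mathbf 1(M_{n,j}\ge0),\ \sum_{j=1}^{K_+}\mathbf 1(M_{n,j}\ge0)\Big)\Rightarrow\Big(\sum_{j=-K_-}^{-1}V_j,\ \sum_{j=1}^{K_+}V_j\Big).$$

Let $T_0$ be a standard exponential variable and $B^-,B^+$ standard Brownian motions, all independent. Put
$$L^\pm=\int_0^\infty\mathbf 1\big(T_0\ge\sqrt2B_t^\pm+t\big)\,dt.$$

**Theorem 2** (strengthening [CS24, Theorem 2]). *For every admissible $\varepsilon$, the cluster sizes $D^\pm$ have a finite exponential moment, and so are a.s. finite. As $\varepsilon\to0$,*
$$(\varepsilon^2D^-,\varepsilon^2D^+)\Rightarrow(A^2\sigma^2L^-,A^2\sigma^2L^+),$$
*and all mixed moments converge.*

### Previous work

Theorem 1 is the main theorem of Chakrabarty and Samorodnitsky [CS24]. They also proved the weak convergence in Theorem 2, and a.s. finiteness of $D^\pm$ for sufficiently small $\varepsilon$. I know of no other proof of these results. The sequels [CS23, WS25, WS26] treat long memory or heavy tails.

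The proof of Theorem 1 in [CS24] imports the sharp large deviation theorem and the local concentration bound of Chaganty and Sethuraman [ChS93], which extend Bahadur and Ranga Rao [BR60]. It verifies their characteristic function hypotheses. It then compares saddle points for the full sum, for sums with one term deleted, and for truncated sums at shifted levels. The proof of Theorem 2 in [CS24] goes through a functional central limit theorem, with fourth moment estimates for tightness in Skorokhod space.

### What is new

Our proof of Theorem 1 uses no sharp asymptotics, no central or local limit theorem, no Fourier analysis and no $n$-dependent saddle points. It needs $\mathbb P(S_n\ge n\varepsilon)$ only up to a factor $e^{o(n)}$.

The idea is as follows. Crude estimates show that, given the rare event, a typical noise variable has law close to $G_\tau$. Changing that variable from $u$ to $v$ moves the sum by about $A(v-u)$. By Bayes' rule, raising the level by $A(v-u)$ must therefore multiply the tail probability by about $e^{-\tau(v-u)}$. This ratio limit is all that Theorem 1 requires.

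Our proof of Theorem 2 needs no convergence in path space. Finiteness for every admissible $\varepsilon$, the exponential moments and the convergence of moments go beyond the statements in [CS24].

Several ingredients are classical, although we prove them in the form needed:

- Step 1 in Section 3 is Cramér's change of measure, and Step 2 is an averaged Gibbs conditioning principle; see [Cs84, DZ98].
- Obtaining a ratio limit from the frequencies of steps follows the idea of Neveu's proof [N63] of the Chung–Erdős theorem [CE51] for lattice walks. Stone [S66] proved ratio limit theorems for more general walks.
- The dominated convergence argument in Section 4 is in the style of Breiman's lemma [Br65].
- The use of moments for sojourn times is familiar from Berman's work [Be82].

## 2. Notation

For $c\in\ell^1(\mathbb Z)$ write $c\cdot Z=\sum_kc(k)Z_k$. If the $\xi_k\sim G_{s_k}$ are independent and $(s_k)$ is bounded, then $\mathbb Ee^{|c(k)\xi_k|}=1+O(|c(k)|)$. Hence $\mathbb E\exp\sum_k|c(k)\xi_k|<\infty$. This justifies all rearrangements of series and all factorizations of Laplace transforms below.

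Let $\chi_t=\mathbf 1_{[0,\infty)}-\mathbf 1_{[t,\infty)}$. Thus $\chi_t=\mathbf 1_{[0,t)}$ for $t\ge0$ and $\chi_t=-\mathbf 1_{[t,0)}$ for $t<0$. For $j,k\in\mathbb Z$ put
$$b_j(k)=\sum_ia_i\chi_j(k+i)=\beta_k-\beta_{k-j}.$$
Collecting the coefficients of each noise variable gives
$$S_n=b_n\cdot Z,\qquad M_{n,j}=S_n-n\varepsilon-\sum_kb_j(k)(Z_k-Z_{n+k}),\qquad W_j=b_j\cdot(Z^--Z^+).\tag{1}$$
Note that $\beta_k\to0$ as $k\to-\infty$ and $\beta_k\to A$ as $k\to\infty$. Also, with norms taken over $\mathbb Z$,
$$\|b_j\|_\infty\le\bar A,\qquad\|b_j-A\chi_j\|_1\le2\sum_i|a_i|\min(|i|,|j|)=o(|j|)\quad\text{as }|j|\to\infty.\tag{2}$$

## 3. A ratio limit

**Proposition.** *Let $c_n\in\ell^1(\mathbb Z)$ satisfy $\sup_n\|c_n\|_\infty<\infty$ and $\|c_n-A\chi_n\|_1=o(n)$. Put $R_n=c_n\cdot Z-n\varepsilon$ and $p_n(x)=\mathbb P(R_n\ge x)$. Then $p_n(0)>0$ for large $n$, and:*

*(a) $p_n(y_n)/p_n(0)\to e^{-\theta y}$ whenever $y_n\to y\in\mathbb R$;*

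*(b) there is $C$ such that $p_n(y)/p_n(0)\le e^{C(1+|y|)}$ for all large $n$ and all $y\in\mathbb R$.*

*Proof.* Throughout, $(x_n)$ denotes an arbitrary real sequence with $x_n=o(n)$. Put
$$\gamma=\tau\varphi'(\tau)-\varphi(\tau)=\theta\varepsilon-\varphi(\tau)\ge0.$$

**Step 1: a crude lower bound.** We show that
$$p_n(x_n)\ge e^{-n\gamma-o(n)}.\tag{3}$$
Fix $s>\tau$ and $\delta>0$. Let $\mathbb Q_n$ have density $e^{s\chi_n\cdot Z-n\varphi(s)}$ with respect to $\mathbb P$. This changes the law of each of $Z_0,\dots,Z_{n-1}$ to $G_s$. Under $\mathbb Q_n$, the weak law gives $\chi_n\cdot Z/n\to\varphi'(s)$ in probability, while $(c_n-A\chi_n)\cdot Z$ is $o(n)$ in $L^1$. So $R_n/n\to A\varphi'(s)-\varepsilon>0$ in probability.

Hence the event $\{R_n\ge x_n,\ \chi_n\cdot Z\le n(\varphi'(s)+\delta)\}$ eventually has $\mathbb Q_n$-probability at least $1/2$. Bounding the density on this event,
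$$p_n(x_n)\ge\tfrac12e^{-n(s\varphi'(s)+s\delta-\varphi(s))}.$$
Letting $\delta\downarrow0$ and $s\downarrow\tau$ gives (3).

**Step 2: a typical variable has law $G_\tau$.** For an interval $I$, let $N_n$ count the $k\in[0,n)$ with $Z_k\in I$. We show that
$$\pi_n:=\mathbb E[N_n/n\mid R_n\ge x_n]\to G_\tau(I).\tag{4}$$
Fix $\lambda\in\mathbb R$. By independence, $\log\mathbb Ee^{\lambda N_n+\theta c_n\cdot Z}$ is a sum over $k$. Its $k$th term is one of two fixed smooth functions of $c_n(k)$, according as $k\in[0,n)$ or not. Replacing $c_n$ by $A\chi_n$ therefore changes it by $O(\|c_n-A\chi_n\|_1)=o(n)$, so
$$\log\mathbb Ee^{\lambda N_n+\theta c_n\cdot Z}=n\varphi(\tau)+n\log\int e^{\lambda\mathbf 1_I}dG_\tau+o(n).$$
Jensen's inequality, the bound $\mathbf 1(R_n\ge x_n)\le e^{\theta(R_n-x_n)}$ and (3) now give
$$\lambda\pi_n\le\frac1n\log\frac{\mathbb Ee^{\lambda N_n+\theta(R_n-x_n)}}{p_n(x_n)}\le\log\int e^{\lambda\mathbf 1_I}dG_\tau+o(1).$$
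So any limit point $\pi$ of $(\pi_n)$ satisfies $\lambda\pi\le\log\int e^{\lambda\mathbf 1_I}dG_\tau$ for all real $\lambda$, with equality at $\lambda=0$. Differentiating at $0$ gives $\pi=G_\tau(I)$.

**Step 3: change one variable.** Call $d\in\mathbb R$ *good* if
$$\liminf_{n\to\infty}\frac{p_n(x_n+y)}{p_n(x_n)}\ge e^{-\theta d}\qquad\text{for every }y<d\text{ and every }x_n=o(n).$$
We claim that $d=A(v-u)$ is good for all $u,v\in\operatorname{supp}F$.

Fix $y<d$. Let $I$ and $J$ be the open intervals of radius $\delta$ about $u$ and $v$. Take $\delta$ so small that $w(z'-z)\ge y$ whenever $z\in I$, $z'\in J$ and $|w-A|\le\delta$. All but $o(n)$ of the indices $k\in[0,n)$ satisfy $|c_n(k)-A|\le\delta$. For such $k$, moving $Z_k$ from any point of $I$ to any point of $J$ adds at least $y$ to $R_n$. Since the other variables are independent of $Z_k$,
$$\mathbb P(R_n\ge x_n\mid Z_k\in I)\le\mathbb P(R_n\ge x_n+y\mid Z_k\in J).$$
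By Bayes' rule, this says
$$p_n(x_n)\,\frac{\mathbb P(Z_k\in I\mid R_n\ge x_n)}{F(I)}\le p_n(x_n+y)\,\frac{\mathbb P(Z_k\in J\mid R_n\ge x_n+y)}{F(J)}.$$
Sum over these $k$, divide by $n$, and apply (4) on each side. The omitted indices change the two averages of conditional probabilities by $o(1)$. We obtain
$$\liminf_{n\to\infty}\frac{p_n(x_n+y)}{p_n(x_n)}\ge\frac{G_\tau(I)/F(I)}{G_\tau(J)/F(J)}\ge e^{-\tau(v-u+2\delta)}.$$
Since $\tau(v-u)=\theta d$, letting $\delta\downarrow0$ proves the claim.

A sum of good numbers $d_1,d_2$ is good. Indeed, write $y<d_1+d_2$ as $y_1+y_2$ with $y_i<d_i$, and multiply the ratios for $(x_n,y_1)$ and $(x_n+y_1,y_2)$. The numbers $A(v-u)$ form a symmetric set, so the whole group they generate is good. This group is dense in $\mathbb R$: otherwise it would be cyclic, and $\operatorname{supp}F$ would lie in an arithmetic progression.

Given $y$, let $d\downarrow y$ through good numbers. This gives $\liminf p_n(x_n+y)/p_n(x_n)\ge e^{-\theta y}$. The same bound for $(x_n+y,-y)$ in place of $(x_n,y)$ is the matching upper bound. Thus
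$$\frac{p_n(x_n+y)}{p_n(x_n)}\to e^{-\theta y}\qquad\text{for every }y\in\mathbb R\text{ and every }x_n=o(n).\tag{5}$$
Part (a) follows because $p_n$ is monotone.

**Step 4: domination.** There is $\delta>0$ such that $p_n(x-1)\le e^{\theta+1}p_n(x)$ whenever $n\ge1/\delta$ and $|x|\le\delta n$. Otherwise, counterexamples for $\delta\to0$ would give a sequence $x_n=o(n)$ violating (5) with $y=-1$. Iterating from $x=0$,
$$p_n(-y)/p_n(0)\le e^{(\theta+1)(y+1)}\qquad(0\le y\le\delta n).$$
For $y>\delta n$ and large $n$, (3) gives $p_n(-y)/p_n(0)\le e^{(\gamma+1)n}\le e^{(\gamma+1)y/\delta}$. For $y<0$ the ratio is at most $1$. This proves (b). ∎

## 4. Proof of Theorem 1

Write $\mathbb E_n$ for expectation given $S_n\ge n\varepsilon$. By (2) and the Proposition, it is defined for large $n$.

Fix $m$, and for each large $n$ choose distinct indices $k_1,\dots,k_m$, which may depend on $n$. Put
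$$\xi_n=(Z_{k_1},\dots,Z_{k_m}),\qquad w^{(n)}=(b_n(k_1),\dots,b_n(k_m)).$$
Let $c_n$ be $b_n$ with these $m$ entries set to zero. By (2), the Proposition applies to $c_n$. Moreover $S_n-n\varepsilon=R_n+w^{(n)}\cdot\xi_n$, and $R_n$ is independent of $\xi_n$.

Suppose that $w^{(n)}\to w$. Let $t\ge0$, and let $f:\mathbb R^m\to\mathbb R$ be measurable with at most linear growth. By (a), (b) and dominated convergence,
$$\frac{\mathbb E[f(\xi_n);\,S_n-n\varepsilon\ge t]}{p_n(0)}=\int f(z)\,\frac{p_n(t-w^{(n)}\cdot z)}{p_n(0)}\,F^{\otimes m}(dz)\to e^{-\theta t}\int f(z)e^{\theta w\cdot z}F^{\otimes m}(dz).$$
Dividing by the case $f=1$, $t=0$ gives
$$\mathbb E_n[f(\xi_n);\,S_n-n\varepsilon\ge t]\to e^{-\theta t}\int f\,d(G_{\theta w_1}\otimes\dots\otimes G_{\theta w_m}).\tag{6}$$
If $w^{(n)}\to w$ only along a subsequence, then (6) holds along that subsequence. We use (6) twice.

First take the indices $k$ and $n+k$ for $|k|\le K$. Since $b_n(k)\to\beta_k$ and $b_n(n+k)\to A-\beta_k$, we get, conditionally on $S_n\ge n\varepsilon$,
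$$\big(S_n-n\varepsilon,\ (Z_k,Z_{n+k})_{|k|\le K}\big)\Rightarrow\big(T,\ (Z_k^-,Z_k^+)_{|k|\le K}\big).\tag{7}$$

Second, we have
$$\limsup_{n\to\infty}\ \sup_k\ \mathbb E_n|Z_k|<\infty.\tag{8}$$
Otherwise $\mathbb E_n|Z_{k(n)}|\to\infty$ for some indices $k(n)$ along a subsequence, on which we may assume that the bounded numbers $b_n(k(n))$ converge. This contradicts (6) with $m=1$, $f(z)=|z|$ and $t=0$.

Now truncate the series for $M_{n,j}$ and $W_j$ in (1) to $|k|\le K$. By (7), the truncated $M_{n,j}$ converge in conditional law, jointly in $j$, to the truncated $T-W_j$. By (8) and $\sup_k\mathbb E|Z_k^\pm|<\infty$, both truncation errors have mean absolute value
$$O\Big(\sum_{|k|>K}|b_j(k)|\Big),$$
uniformly in large $n$. Test against a bounded Lipschitz function of finitely many coordinates, and let $n\to\infty$ and then $K\to\infty$. This gives $(M_{n,j})_j\Rightarrow(T-W_j)_j$.

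Finally, $\mathbb P(T=W_j)=0$, since $T$ has a density and is independent of $W_j$. The other two assertions follow by continuous mapping. ∎

## 5. Proof of Theorem 2

Put $g(x)=\varphi(\theta x)+\varphi(\theta(A-x))$, and note that $g(0)=g(A)$. By the definition of $Z_k^\pm$, for every $c\in\ell^1(\mathbb Z)$,
$$\log\mathbb Ee^{\theta c\cdot(Z^--Z^+)}=\sum_k\big[g(\beta_k+c(k))-g(\beta_k)\big].\tag{9}$$
Put $h=\sigma^2\tau^2=A^2\sigma^2\theta^2$. As $\varepsilon\to0$, we have $\tau\to0$ and $\varepsilon/A=\varphi'(\tau)\sim\sigma^2\tau$, so $\varepsilon^2\sim A^2\sigma^2h$. For the limit statement it therefore suffices to show that $(hD^-,hD^+)$ converges to $(L^-,L^+)$ in law and in all mixed moments.

**A tail bound.** Fix any admissible $\varepsilon_0$ and let $0<\varepsilon\le\varepsilon_0$. Since $\varphi''$ is positive and continuous, $g''\ge\mu h$ on $[-\bar A,\bar A]$ for some $\mu>0$ independent of $\varepsilon$. Take $c=-b_j/2$ in (9). By convexity, the $k$th term satisfies
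$$g\Big(\frac{\beta_k+\beta_{k-j}}2\Big)-g(\beta_k)\le\frac{g(\beta_{k-j})-g(\beta_k)}2-\frac{\mu h}8\,b_j(k)^2.$$
The first terms on the right are absolutely summable, and they telescope to $j(g(0)-g(A))/2=0$.

By (2), $\|b_j\|_2^2\sim A^2|j|$ as $|j|\to\infty$. Also $b_j\ne0$ for $j\ne0$, because $\sum_kb_j(k)=Aj$. Hence there is $\kappa>0$ such that, for all $j\in\mathbb Z$ and $\varepsilon\le\varepsilon_0$,
$$\mathbb P(V_j=1)=\mathbb E\min(1,e^{-\theta W_j})\le\mathbb Ee^{-\theta W_j/2}\le e^{-\mu h\|b_j\|_2^2/8}\le e^{-\kappa h|j|}.\tag{10}$$

**Finite-dimensional limits.** Put $j(t)=\operatorname{sgn}(t)\lceil|t|/h\rceil$ for $t\ne0$, and $Y_{\pm t}=\sqrt2B_t^\pm+t$ for $t>0$. Fix nonzero $t_1,\dots,t_r$ and real $\lambda_1,\dots,\lambda_r$. Set
$$c=\sum_l\lambda_lb_{j(t_l)},\qquad f=\sum_l\lambda_l\chi_{t_l}.$$
Let $\varepsilon\to0$. By (2), $\|c\|_\infty=O(1)$ and $\sum_k|c(k)-Af(hk)|=o(1/h)$. In particular $\|c\|_1=O(1/h)$. Uniformly on bounded sets, $g'(x)=hA^{-2}(2x-A)+o(h)$. So (9) gives
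$$\log\mathbb E\exp\sum_l\lambda_l\theta W_{j(t_l)}=\frac h{A^2}\sum_k\big[c(k)^2+c(k)(2\beta_k-A)\big]+o(1)\ \to\ \int_{\mathbb R}\big[f(x)^2+f(x)\operatorname{sgn}x\big]dx,$$
where we used $2\beta_k-A\to\pm A$ as $k\to\pm\infty$.

The process $Y$ is Gaussian with mean $|t|=\int\chi_t\operatorname{sgn}$ and covariance $2\int\chi_s\chi_t$. So the limit above equals $\log\mathbb E\exp\sum_l\lambda_lY_{t_l}$. Pointwise convergence of moment generating functions implies weak convergence, and hence
$$(\theta W_{j(t_l)})_{l\le r}\Rightarrow(Y_{t_l})_{l\le r}.\tag{11}$$

**Moments.** We have $hD^\pm=\int_0^\infty V_{j(\pm t)}\,dt$. So, for integers $p,q\ge0$ with $r=p+q\ge1$,
$$\mathbb E\big[(hD^-)^p(hD^+)^q\big]=\int_{(-\infty,0)^p\times(0,\infty)^q}\mathbb P\Big(\theta T\ge\max_l\theta W_{j(t_l)}\Big)\,dt_1\cdots dt_r.$$
By (10), the integrand is at most $e^{-\kappa\max_l|t_l|}$, whose integral is $r!/\kappa^r$. Thus $D^\pm$ have a finite exponential moment for every $\varepsilon\le\varepsilon_0$. Since $\varepsilon_0$ was arbitrary, this holds for every admissible $\varepsilon$.

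The variable $\theta T$ is standard exponential and independent of $(W_j)$. So by (11) the integrand tends to $\mathbb P(T_0\ge\max_lY_{t_l})$ as $\varepsilon\to0$. Dominated convergence gives
$$\mathbb E\big[(hD^-)^p(hD^+)^q\big]\to\mathbb E\big[(L^-)^p(L^+)^q\big]\le r!/\kappa^r.$$
By this bound, $(L^-,L^+)$ has a finite moment generating function near the origin, so its law is determined by its moments. The method of moments yields $(hD^-,hD^+)\Rightarrow(L^-,L^+)$. ∎
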